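# Finite projective planes with a doubly transitive line

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that a finite projective plane with a collineation group that is doubly transitive on a line has prime power order, and that it is Desarguesian unless its order is a power of 4. This proves a conjecture of Hughes for all orders that are not powers of 4. Among the powers of 4 the conjecture has known counterexamples.

## 1. Introduction

By the theorem of Ostrom and Wagner [19], a finite projective plane is Desarguesian if a collineation group is doubly transitive on its points. This paper is about planes where double transitivity is required on a single line only.

Let $\Pi$ be a projective plane of order $n$, and let $G$ be a collineation group that fixes a line $\ell$ and is doubly transitive on its $n+1$ points. Hughes conjectured that $\Pi$ is a translation plane with respect to $\ell$ (see [5]). Some exception has to be made, because the duals of the Lüneburg planes [17], of order $4^m$ with $m\ge3$ odd, are counterexamples. It remains to ask for which orders the conjecture holds, and whether $n$ must at least be a prime power.

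Cofman [5] showed that $\Pi$ is Desarguesian if $G$ contains involutory homologies and $n\not\equiv1 \pmod 8$. Schulz [20] and Czerwinski [6] studied the case where $\Pi$ is already known to be a translation plane. Korchmáros [12] assumed that $n$ is a power of 2 and was led to the groups $\mathrm{SL}_2(q)$, $\mathrm{Sz}(q)$ and $\mathrm{PSU}_3(q)$. The closest earlier work is that of Biliotti and Francot [2] on doubly transitive orbits of length at least $n$, which leaves cases of length $n$ and $n+1$ unresolved. Shorter orbits on a line, and more history, can be found in [18].

Let $T$ be the socle of the group induced by $G$ on $\ell$. If $T$ is abelian, then it is $n+1$ that is a prime power, and group theory alone says little about $n$. Our first result removes this case.

**Theorem 1.1.** *Suppose that a collineation group of a projective plane of order $n$ induces a doubly transitive group with abelian socle on a fixed line. Then $n\le4$.*

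The orders 2, 3 and 4 occur, with induced groups $\mathrm{Sym}_3$, $\mathrm{Alt}_4$ and $C_5:C_4$. Together with an analysis of the non-abelian socles, this gives our main result.

**Theorem 1.2.** *Suppose that a collineation group of a non-Desarguesian projective plane of order $n$ induces a doubly transitive group with socle $T$ on a fixed line. Then $T$ and $n$ are as in the following table.*

| Socle $T$ | Order $n$ | Comments |
|---|---|---|
| $\mathrm{Sz}(q)$ | $q^2$ | $q=2^m$, $m\ge3$ odd |
| $\mathrm{PSU}_3(q)$ | $q^3$ | $q=2^m$, $m\ge2$ even |

**Corollary 1.3.** *A finite projective plane with a collineation group that is doubly transitive on a line has prime power order. It is Desarguesian unless its order is a power of 4. In particular, it is Desarguesian if its order is odd or not a square.*

We do not classify the planes in the table. The first row occurs in the Lüneburg planes and their duals, and we leave open whether it occurs in others. We also leave open whether the second row occurs at all.

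The reduction to groups of Lie rank 1 in Section 5.1 follows the lines of [2] and [12], and we include a proof for completeness. To our knowledge, the new steps are Theorem 1.1 and the exclusion of $\mathrm{PSU}_3(2^m)$ for odd $m$.

Section 2 limits the numbers of fixed points on $\ell$. In Section 3 we attach a Hadamard matrix of order $n$ to a plane with abelian $T$. Suitable sections of a point stabilizer act on its rows, and their nontrivial elements fix at most $\sqrt n$ of them. Section 4 shows that this is impossible if $n>4$. Section 5 treats non-abelian $T$, and Section 6 completes the proofs. The classification of finite simple groups enters through the list of doubly transitive groups.

## 2. Preliminaries

All groups and planes are finite. We write $\omega(h)$ for the number of distinct prime divisors of $h$, and $h_p$ for the $p$-part of $h$.

**Hypothesis 2.1.** $\Pi$ is a projective plane of order $n$, and $G$ is a collineation group that fixes the line $\ell$ and is doubly transitive on its points. The kernel of this action is $K$, and $T$ is the socle of $\bar G:=G/K$. Points off $\ell$ are called *affine*.

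We use the following facts about a plane of order $n$. For (F1)–(F4) see [7].

- **(F1)** (Baer) An involutory collineation is a homology and $n$ is odd, or it is an elation and $n$ is even, or its fixed points and lines form a subplane of order $\sqrt n$.
- **(F2)** (Bruck) A proper subplane has order at most $\sqrt n$.
- **(F3)** (Gleason, André) Let $K$ be a group of perspectivities with axis $\ell$. If the groups of $(X,\ell)$-elations in $K$ have the same order, greater than 1, for all $X\in\ell$, then $K$ is transitive on the affine points. If $K$ contains no nontrivial elation, then its nontrivial elements have a common centre.
- **(F4)** Planes of order at most 8 are Desarguesian. By the Bruck–Ryser theorem there is no plane of order 21.
- **(F5)** (Lüneburg [16], Yaqub [21]) A plane of prime power order $q$ with a collineation group isomorphic to $\mathrm{SL}_2(q)$ or $\mathrm{PSL}_2(q)$ is Desarguesian.

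Suppose that $K$ in Hypothesis 2.1 contains a nontrivial elation. Then $K$ is transitive on the affine points by (F3). So the stabilizer of an affine point still induces $\bar G$ on $\ell$, and it contains no nontrivial elation with axis $\ell$. Hence nothing is lost by assuming the following.

**Hypothesis 2.2.** Hypothesis 2.1 holds, and $K$ contains no nontrivial elation.

**Lemma 2.3.** *Under Hypothesis 2.2 the following are true.*

*(a) $|K|$ divides $n-1$. If $K\ne1$, then $G$ fixes an affine point.*

*(b) Let $t\in G\setminus K$ be an involution with $f$ fixed points on $\ell$. Then $n$ is even, $f=1$ and $t$ is an elation with centre on $\ell$, or $n$ is odd and $f=2$, or $(f-1)^2=n$.*

*(c) Suppose that $G$ fixes an affine point. Let $p\nmid n-1$ be a prime and let $R\neq1$ be a $p$-subgroup of $G$ with $f\ge3$ fixed points on $\ell$. Then the fixed points and lines of $R$ form a proper subplane of order $f-1$. In particular $(f-1)^2\le n$.*

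*(d) If $n\equiv3\pmod4$, then the Sylow 2-subgroups of $T$ are cyclic or dihedral, where the four-group counts as dihedral.*

*Proof.* (a) If $K\ne1$, then by (F3) it consists of homologies with a common centre $O$, which $G$ fixes. For $X\in\ell$, the group $K$ is semiregular on $OX\setminus\{O,X\}$.

(b) A perspectivity that fixes $\ell$ and has a different axis has its centre on $\ell$. Now apply (F1).

(c) Let $O$ be the fixed affine point and let $X,Y,Z\in\ell$ be fixed by $R$. Then $R$ fixes one of the $n-1$ points of $OX\setminus\{O,X\}$, say $P$. So it fixes the quadrangle $O,P,Y,Z$, and hence a subplane with $f$ points on $\ell$. The inequality is (F2).

(d) The group $T$ is non-abelian simple or a regular elementary abelian 2-group of order at least 4. Therefore it consists of even permutations. As $n$ is not a square, an involution in $G\setminus K$ induces $(n-1)/2$ transpositions by (b), which is an odd permutation.

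Let $S$ be a Sylow 2-subgroup of the preimage of $T$. All involutions of $S$ lie in $S\cap K$, which has order at most 2 by (a). So $S$ is cyclic or generalized quaternion, and $S/(S\cap K)$ is cyclic or dihedral. ∎

**Lemma 2.4.** *Assume Hypothesis 2.2 with $T$ non-abelian. Let $L\le G$ be minimal subject to $LK/K=T$, and set $N:=L\cap K$. Then $L$ is perfect and $N$ is nilpotent.*

*Let $p$ be a prime such that $T$ acts trivially on every $\mathbb F_pT$-module with at most $|K|_p$ elements. Then $O_p(N)\le Z(L)$, and $|O_p(N)|$ divides the order of the Schur multiplier of $T$.*

*Proof.* Minimality gives $L=L'$ and $N\le\Phi(L)$. So $N$ is nilpotent and centralizes all chief factors of $L$. The chief factors inside $O_p(N)$ are therefore $T$-modules, and they are trivial by assumption. Hence $L/C_L(O_p(N))$ is nilpotent and perfect, which means that it is trivial. Finally, $L/O_{p'}(N)$ is a perfect central extension of $T$ by $O_p(N)$. ∎

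The condition on $p$ holds whenever $T$ has no proper subgroup of index less than $|K|_p$.

## 3. From the plane to a Hadamard matrix

**Hypothesis 3.1.** Hypothesis 2.2 holds, $n>2$ is even, and $G$ has an elementary abelian normal subgroup $V$ of order $r^a=n+1$, with $r$ prime, that is regular on $\ell$. We fix $X\in\ell$ and set $H:=G_X$.

Then $\bar H=H/K$ is a subgroup of $\mathrm{GL}(V)$ that is transitive on $V^\#$. We write $-1$ for the inversion of $V$.

**Lemma 3.2.** *Under Hypothesis 3.1 the group $G$ fixes an affine point $O$, and $V$ is semiregular on the other affine points. Every involution of $H$ is an elation with centre $X$ and axis $OX$. The group $\bar H$ has exactly one involution, namely $-1$.*

*Proof.* Since $n^2\equiv1\pmod r$, the group $V$ fixes an affine point $O$. A nontrivial element of $V$ fixes no point of $\ell$. Hence it fixes no line other than $\ell$, and so no second affine point. In particular $G$ fixes $O$.

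An involution $t\in H$ has $|C_V(t)|$ fixed points on $\ell$. This number divides $n+1$, so it is not $\sqrt n+1$. By Lemma 2.3(b), $t$ is an elation with centre $X$, and its axis contains $O$. Moreover $C_V(t)=1$, so $t$ inverts $V$. The last statement follows because $|\bar H|$ is even and $|K|$ is odd. ∎

Let $\Sigma$ be the set of the $n$ affine points of $OX$, and let $\Sigma'$ be the set of the $n$ lines through $X$ other than $OX$. We define a $\Sigma\times\Sigma'$ matrix $W$ by

$$W_{P,M}=\begin{cases}-1&\text{if } M \text{ meets the orbit } P^V,\\ \phantom{-}1&\text{otherwise.}\end{cases}$$

This matrix is $H$-invariant, and all entries in row $O$ and in column $\ell$ are 1. A design with the same parameters appears in the work of Arasu and Jungnickel [1] on affine difference sets.

**Lemma 3.3.** *Assume Hypothesis 3.1. If $P\in\Sigma$, $M\in\Sigma'$, $v\in V$ and $P^v\in M$, then $v\ne1$ and $M\cap P^V=\{P^v,P^{v^{-1}}\}$. Moreover $4\mid n$ and $WW^{\mathsf T}=nI$.*

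*Proof.* The line $M$ contains no point of $\Sigma$, so $P\ne O$ and $v\ne1$. Let $t\in H$ be an involution. It fixes $P$ and $M$, and therefore $P^{v^{-1}}\in M$.

Suppose that $P^w\in M$ with $w\ne v$, and let $u\in V$ satisfy $u^2=vw$. The element $t^u=tvw$ interchanges $P^v$ and $P^w$, so it fixes $M$. It is an elation with centre $X^u$, and its axis contains $O$ and hence is not $M$. Thus $X^u\in M$, which gives $u=1$ and $w=v^{-1}$.

Let $P\neq O$. Each of the $n$ points $P^v$ with $v\ne1$ lies on exactly one line of $\Sigma'$. So row $P$ has $n/2$ entries $-1$.

Let $P'\notin\{O,P\}$ be a further row. We count the triples $(M,v,w)\in\Sigma'\times V\times V$ with $P^v,P'^w\in M$. In such a triple $wv^{-1}\ne1$, because $O\notin M$. Conversely, let $u\in V^\#$. The line joining $P$ and $P'^u$ misses $O$, and exactly one element of $V$ maps it to a line through $X$. So there are $n$ triples. By the first part, the rows $P$ and $P'$ have $n/4$ entries $-1$ in common. It follows that distinct rows are orthogonal. ∎

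Set $\Gamma:=\bar H/\langle-1\rangle$. We call a subgroup of $\Gamma$ *free* if its preimage in $\bar H$ is semiregular on $V^\#$.

Part (b) of the next result uses Lindsey's argument on constant submatrices. Parts (d) and (e) adapt the orbit matrix method of Hughes [10]; see also [14].

**Proposition 3.4.** *Assume Hypothesis 3.1 and let $1\neq A\le\Gamma$ be free. Then $A$ acts on $\Sigma$ and $\Sigma'$, fixing $O$ and $\ell$ and preserving $W$, in such a way that the following hold.*

*(a) Each $g\in A$ has the same number $F(g)$ of fixed elements in $\Sigma$ and in $\Sigma'$.*

*(b) If $g\ne1$, then $W_{P,M}=1$ whenever $g$ fixes $P$ and $M$. Moreover $1\le F(g)\le\sqrt n$.*

*(c) The number of elements of $\Sigma$ with nontrivial stabilizer is a positive multiple of $|A|$. If $A$ is cyclic of order $h$, then*
$$h-1\le\omega(h)\,(\lfloor\sqrt n\rfloor-1).\tag{$*$}$$

*(d) Let $(k,p)$ be one of $(3,2)$, $(5,2)$, $(4,3)$, and suppose that $p$ divides $n$ to an odd power. Then an element of $A$ of order $k$ has an even number of $k$-cycles on $\Sigma$.*

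*(e) Let a subgroup of $A$ have orbit lengths $a_i$ on $\Sigma$ and $b_j$ on $\Sigma'$. Then the quadratic forms $\sum a_ix_i^2$ and $n\sum b_jy_j^2$ are equivalent over $\mathbb Q$.*

*Proof.* The preimage of $A$ in $\bar H$ has order dividing $n$, which is coprime to $|K|$. By the Schur–Zassenhaus theorem it is the isomorphic image of a subgroup $B\le H$. The involution $t$ of $B$ acts trivially on $\Sigma$ and $\Sigma'$ by Lemma 3.2. This defines the action of $A\cong B/\langle t\rangle$.

(a) The invertible matrix $W$ intertwines the two permutation representations.

(b) Suppose that $g\in B$ fixes $P$ and $M$, and that $P^v\in M$. Then $v^g=v^{\pm1}$ by Lemma 3.3, and semiregularity forces $g\in\langle t\rangle$. This is the first statement. If $x$ and $y$ are the indicator vectors of the two fixed sets of an element $g\in A^\#$, then
$$F(g)^2=x^{\mathsf T}Wy\le\|x\|\,\|Wy\|=\sqrt n\,F(g).$$

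(c) The first statement holds because $|A|$ divides $n$ and $A$ fixes $O$. A cyclic group of order $h$ has $\omega(h)$ subgroups of prime order. Each of them fixes at most $\lfloor\sqrt n\rfloor-1$ elements besides $O$, and $(*)$ follows.

(d) Let $\zeta$ be a primitive $k$-th root of unity and let $c$ be the number of $k$-cycles. The $\zeta$-eigenspaces in $\mathbb C^\Sigma$ and $\mathbb C^{\Sigma'}$ have orthogonal bases with one vector for each $k$-cycle, whose entries on that cycle are the powers of $\zeta$. In these bases $W$ is given by a $c\times c$ matrix $D$ over $\mathbb Z[\zeta]$ with $D^*D=nI$. Hence $n^c=\alpha\bar\alpha$ with $\alpha=\det D$. In all three cases $p$ remains prime in $\mathbb Z[\zeta]$, so it divides $\alpha\bar\alpha$ to an even power.

(e) The matrix $W$ maps the fixed space of the subgroup in $\mathbb Q^{\Sigma'}$ onto its fixed space in $\mathbb Q^\Sigma$, and it multiplies inner products by $n$. The indicator vectors of the orbits are orthogonal bases of these spaces. ∎

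## 4. The case where the socle is abelian

Hypothesis 3.1 is assumed in Lemmas 4.1–4.4. We note that all 2-subgroups of $\Gamma$ are free, because $-1$ is the only involution of $\bar H$. For the same reason, $\bar H$ has an element of order 8 if $16\mid n$.

### 4.1. Some individual orders

**Lemma 4.1.** *The order $n$ is not 8, 24 or 48.*

*Proof.* If $n=8$, then $\Gamma$ has a subgroup $A$ of order 4. It fixes $O$ and hence a second element of $\Sigma$. By Proposition 3.4(b), no further element has a nontrivial stabilizer. This contradicts Proposition 3.4(c).

If $n=24$, then $\bar H\le\mathrm{GL}_2(5)$ has an element of order 3. It is irreducible, so its image $g$ generates a free subgroup. From $3\mid F(g)$ and $1\le F(g)\le4$ we get $F(g)=3$. So $g$ has seven 3-cycles, contrary to Proposition 3.4(d).

If $n=48$, then $\Gamma$ has an element $g$ of order 4. From $4\mid F(g^2)$ and $1\le F(g^2)\le6$ we get $F(g^2)=4$. So $g$ has eleven 4-cycles, again contrary to Proposition 3.4(d). ∎

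For the next two lemmas we need the numbers of fixed points in the transitive actions of $\mathrm{Alt}_5$. Given an $\mathrm{Alt}_5$-set, we write $x_i$ for its number of orbits of length $i$.

| Orbit length | 1 | 5 | 6 | 10 | 12 | 15 | 20 | 30 | 60 |
|---|---|---|---|---|---|---|---|---|---|
| $C_2$ | 1 | 1 | 2 | 2 | 0 | 3 | 0 | 2 | 0 |
| $C_3$ | 1 | 2 | 0 | 1 | 0 | 0 | 2 | 0 | 0 |
| $C_2\times C_2$ | 1 | 1 | 0 | 0 | 0 | 3 | 0 | 0 | 0 |
| $C_5$ | 1 | 0 | 1 | 0 | 2 | 0 | 0 | 0 | 0 |

**Lemma 4.2.** *If $n=120$, then $\Gamma$ has no free subgroup isomorphic to $C_2\times C_2\times C_5$ or $\mathrm{Alt}_5$.*

*Proof.* Let $A$ be such a subgroup. Its nontrivial elements fix at most 10 elements of $\Sigma$. By Proposition 3.4(d), elements of order 3 fix exactly 6, and elements of order 5 fix exactly 10.

For a positive integer $b=3^jb'$ with $3\nmid b'$, let $\chi(b)=\pm1$ be congruent to $b'$ modulo 3. Given a list of positive integers, let $\partial_0\in\mathbb Z/4$ be the sum of $\chi(b)$ over the entries with $j$ even, and let $\partial_1\in\mathbb Z/4$ be the sum over those with $j$ odd. These are the two residues at 3 of the corresponding diagonal form, in the Witt group of $\mathbb F_3$. So they depend only on the equivalence class of the form (see [13, Ch. VI, §1]).

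Multiplication by $120=3\cdot40$ interchanges $\partial_0$ and $\partial_1$. For the orbit lengths of any subgroup of $A$, Proposition 3.4(e) therefore gives
$$\partial_0(\Sigma)=\partial_1(\Sigma')\quad\text{and}\quad\partial_1(\Sigma)=\partial_0(\Sigma').\tag{1}$$
For a 2-subgroup, $\partial_1$ vanishes on both sets, and hence so does $\partial_0$.

For an involution with $F$ fixed elements this says that $F-(120-F)/2\equiv0\pmod4$. Thus $8\mid F$, and so $F=8$.

Now let a four-group have $f$ fixed elements in $\Sigma$ or in $\Sigma'$. On that set it has $3(8-f)/2$ orbits of length 2 and $24+f/2$ orbits of length 4. Hence $0=\partial_0=3f+12$ in $\mathbb Z/4$, and $f$ is a positive multiple of 4.

**Case 1:** $A\cong C_2\times C_2\times C_5$.

Let $\Phi\subseteq\Sigma$ be the fixed set of $C_5$, of size 10. The number of elements of $\Phi$ fixed by an involution is even, at most 8, and congruent to 8 modulo 5. So it is 8, and all fixed elements of the involution lie in $\Phi$. Then exactly 10 elements have a nontrivial stabilizer, contrary to Proposition 3.4(c).

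**Case 2:** $A\cong\mathrm{Alt}_5$.

Assume that $A$ fixes a row $P\ne O$. By Proposition 3.4(b), the columns with $-1$ in row $P$ have trivial stabilizers. A four-group fixes a third row $P'$, because $f\ge4$. So it is semiregular on the 30 columns with $-1$ in both $P$ and $P'$, which is impossible.

Thus $x_1=1$ on $\Sigma$. The same argument for the Hadamard matrix $W^{\mathsf T}$ gives $x_1=1$ on $\Sigma'$. On each of the two sets the table now yields
$$x_6+2x_{12}=9,\qquad 2x_5+x_{10}+2x_{20}=5,$$
$$f=1+x_5+3x_{15},\qquad f+2(x_6+x_{10}+x_{30})=8.$$
So $x_6$ and $x_{10}$ are odd and $x_5\le2$. Since $f\ge4$, it follows that $x_6=x_{10}=1$, $x_{30}=0$ and $f=4$. Then $x_5=0$, $x_{15}=1$, $x_{12}=4$ and $x_{20}=2$.

On both sets the orbit lengths are therefore
$$1,\ 6,\ 10,\ 12,\ 12,\ 12,\ 12,\ 15,\ 20,\ 20.$$
For this list $\partial_0=1+1-2=0$ and $\partial_1=-1+4-1=2$. This contradicts (1). ∎

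**Lemma 4.3.** *If $n=840$, then $\Gamma$ has no free subgroup isomorphic to $\mathrm{Alt}_5\times C_7$.*

*Proof.* Assume otherwise. Nontrivial elements fix between 1 and 28 elements of $\Sigma$. So the set $\Delta$ of $C_7$-orbits of length 7 satisfies $116\le|\Delta|\le119$.

If an element of $\mathrm{Alt}_5$ stabilizes a member of $\Delta$, then it fixes that orbit pointwise, and it also fixes $O$. Hence for $k\in\{2,3,5\}$ an element of order $k$ fixes $f_k\le3$ members of $\Delta$. We have $f_3\equiv|\Delta|\pmod3$ and $f_5\equiv|\Delta|\pmod5$. Counting the orbits of a four-group gives $f_2\equiv|\Delta|\pmod4$. By the table, $f_5\equiv x_1+x_6\pmod2$.

- If $|\Delta|=116$, then $f_2=0$ and $f_5=1$. But $f_2=0$ forces $x_1=x_6=0$.
- If $|\Delta|=117$, then $f_2=1$ and $f_5=2$. This forces $x_1=x_6=x_{10}=0$ and $x_5=1$. Then $f_3=2$, although $3\mid117$.
- If $|\Delta|=118$, then $(f_2,f_3,f_5)=(2,1,3)$. The first two values force $x_1=x_5=x_6=0$ and $x_{10}=1$. Then $f_5$ is even.
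- If $|\Delta|=119$, then $f_5\ge4$.

Each case is contradictory. ∎

### 4.2. Semilinear groups of dimension 1

**Lemma 4.4.** *If $\bar H\le\Gamma\mathrm L_1(r^a)$, then $n=4$.*

*Proof.* Assume that $n>4$. Let $C:=\bar H\cap\mathrm{GL}_1(r^a)$, and let $d$ be its index in $\mathrm{GL}_1(r^a)$. The cyclic group $\bar H/C$ has order dividing $a$ and is transitive on the $d$ cosets of $C$. So $d\mid a$, and $n+1=s^d$ for an odd prime power $s$.

The subgroup $C/\langle-1\rangle$ is free and cyclic of order $h=n/(2d)>1$. From $(*)$ we get $h^2\le\omega(h)^2n$, that is, $h\le2d\,\omega(h)^2$. Since $h$ is at least the product of the first $\omega(h)$ primes, we also have $\omega(h)^4<4h$. Together these give $h<16d^2$, and hence $s^d\le32d^3$.

This forces $d\le9$. We use the conditions $4\mid n$ and $2d\mid n$, and we omit the orders in Lemma 4.1. The following cases remain.

| $d$ | 1 | 1 | 1 | 2 | 2 | 2 | 4 | 4 | 8 |
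|---|---|---|---|---|---|---|---|---|---|
| $n$ | 12 | 16 | 28 | 80 | 120 | 168 | 80 | 624 | 6560 |
| $h-1$ | 5 | 7 | 13 | 19 | 29 | 41 | 9 | 77 | 409 |
| right side of $(*)$ | 4 | 3 | 8 | 14 | 27 | 33 | 14 | 69 | 237 |

Only $(n,d)=(80,4)$ satisfies $(*)$. In this case $\bar H/C$ has order 4 and is generated by a map $x\mapsto cx^3$. If we identify the four cosets with $\mathbb Z/4$, then this map acts as $i\mapsto j-i$ for some $j$. So $\bar H/C$ is not transitive on the cosets, a contradiction. ∎

### 4.3. Proof of Theorem 1.1

Take a counterexample with $n>4$ minimal. We may assume Hypothesis 2.2. If $n$ is odd, then $T$ is an elementary abelian 2-group of order at least 8, contrary to Lemma 2.3(d).

So $n+1=r^a$ with $r$ an odd prime, and $r\nmid n-1$. Let $V$ be a Sylow $r$-subgroup of the preimage of $T$. Then $V\cong T$, and $G=KN_G(V)$ by the Frattini argument. After replacing $G$ by $N_G(V)$, Hypothesis 3.1 holds.

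**Claim.** *Let $v\in V^\#$, let $p\nmid n-1$ be a prime, and let $R$ be a Sylow $p$-subgroup of $C_H(v)$. If $R\ne1$, then $|C_V(R)|\in\{3,5\}$.*

Indeed, $R$ fixes exactly $|C_V(R)|\ge3$ points of $\ell$. By Lemma 2.3(c) they form a line of a proper subplane. As $R$ is a Sylow subgroup of a two-point stabilizer, Witt's lemma shows that $N_G(R)$ is doubly transitive on this line. Its abelian normal subgroup $C_V(R)$ is regular there. By minimality the subplane has order at most 4, and the claim follows because $|V|$ is odd.

By Hering's classification of transitive linear groups ([9], see [15, Appendix 1]), and since $r$ is odd, one of the following holds.

1. $\bar H\le\Gamma\mathrm L_1(r^a)$.
2. $|V|=s^k$ with $k\ge2$, and $\bar H$ contains $\mathrm{SL}_k(s)$ or $\mathrm{Sp}_k(s)$ in its natural action.
3. $|V|=3^4$ and $\bar H$ has an extraspecial normal subgroup of order 32.
4. $|V|=3^4$ and $\mathrm{SL}_2(5)\trianglelefteq\bar H\le\Gamma\mathrm L_2(9)$, or $|V|=3^6$ and $\bar H=\mathrm{SL}_2(13)$.
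5. $|V|=r^2$ with $r\in\{5,7,11,23\}$, $Q_8\trianglelefteq\bar H$, and $\bar H$ modulo scalars lies in $\mathrm{Sym}_4$.
6. $|V|=r^2$ with $r\in\{11,19,29,59\}$, $\mathrm{SL}_2(5)\trianglelefteq\bar H$, and $\bar H$ modulo scalars is $\mathrm{Alt}_5$.

Case 1 is excluded by Lemma 4.4. As $\bar H$ has a unique involution, Case 3 does not occur, and $k=2$ in Case 2. There we may pass to a subgroup of $G$ with $\bar H=\mathrm{SL}_2(s)$. The claim, with $p=r$, gives $s\in\{3,5\}$, contrary to Lemma 4.1.

In Case 4, a Sylow 3-subgroup of $\bar H$ is nontrivial and centralizes at least 9 elements of $V$. This is because it is $\mathbb F_9$-linear in the first group, and has order 3 on a 6-dimensional space in the second. This contradicts the claim.

In Cases 5 and 6 we use that $n$ divides $|\bar H|$. We also note that $\mathrm{SL}_2(5)\le\mathrm{SL}_2(r)$ is semiregular on $V^\#$, since it has no nontrivial unipotent elements. Lemma 4.1 excludes $r=5$ and $r=7$.

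- **$r=11$.** In Case 5 the group $\bar H$ contains the scalars of order 5, so $\Gamma$ has a free subgroup $C_2\times C_2\times C_5$. In Case 6 it has a free subgroup $\mathrm{Alt}_5$. Both contradict Lemma 4.2.
- **$r=19$.** As $9\mid n$, the group $\bar H$ contains the scalars of order 3. An element of order 3 in $\mathrm{SL}_2(5)$ is diagonalizable, so its product with such a scalar has eigenvalue 1. The claim, with $p=3$, now gives a contradiction.
- **$r=23$.** The group $\bar H$ contains an element of order 8 and the scalars of order 11. So $\Gamma$ has a free cyclic subgroup of order 44, and $(*)$ reads $43\le42$.
- **$r=29$.** The group $\bar H$ contains the scalars of order 7. So $\Gamma$ has a free subgroup $\mathrm{Alt}_5\times C_7$, contrary to Lemma 4.3.
- **$r=59$.** The group $\bar H$ contains the scalars of order 29. So $\Gamma$ has a free cyclic subgroup of order 145, and $(*)$ reads $144\le114$.

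This proves Theorem 1.1. ∎

## 5. The case where the socle is non-abelian

**Hypothesis 5.1.** Hypothesis 2.2 holds, $n\ge9$ and $T$ is non-abelian. The subgroup $L$ is as in Lemma 2.4.

By [4], the possibilities for $T$ and the degree $n+1$ are the following:

- $\mathrm{Alt}_{n+1}$ in its natural action;
- $\mathrm{PSL}_d(q)$, of degree $(q^d-1)/(q-1)$;
- $\mathrm{Sz}(q)$, of degree $q^2+1$;
- $\mathrm{PSU}_3(q)$ and ${}^2G_2(q)'$, of degree $q^3+1$;
- $\mathrm{Sp}_{2d}(2)$ with $d\ge3$, of degree $2^{d-1}(2^d\pm1)$;
- individual examples of degrees 11, 12, 15, 22, 23, 24, 176 and 276.

For Schur multipliers and minimal degrees we refer to [11, Theorems 5.1.4 and 5.2.2].

### 5.1. Reduction to Lie rank 1

**Lemma 5.2.** *Assume Hypothesis 5.1. Then $\Pi$ is Desarguesian, or $T=\mathrm{Sz}(q)$ and $n=q^2$, or $T=\mathrm{PSU}_3(q)$ with $q$ even and $n=q^3$.*

*Proof.* Suppose first that $T=\mathrm{PSL}_2(q)$ and $n=q$. Then $|K|$ divides $q-1$. If $q>9$, then $T$ has no proper subgroup of index less than $q$. If $q=9$, then $T$ does not embed in $\mathrm{GL}_3(2)$. So Lemma 2.4 applies to all primes. As $|K|$ is coprime to $q$, it follows that $L\cong\mathrm{PSL}_2(q)$ or $L\cong\mathrm{SL}_2(q)$. Hence $\Pi$ is Desarguesian by (F5).

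Next let $n\equiv3\pmod4$. By Lemma 2.3(d) and the Gorenstein–Walter theorem [8], $T$ is $\mathrm{Alt}_7$ or $\mathrm{PSL}_2(q)$ with $q$ odd. In the list above, the only actions of these groups of degree divisible by 4 are those just treated.

From now on $n\not\equiv3\pmod4$. This removes the Ree groups, the symplectic groups, the unitary groups with $q\equiv3\pmod4$, and the degrees 12, 24, 176 and 276. Degree 22 is excluded by (F4).

Whenever $|L\cap K|$ is odd, every involution of $T$ lifts to an involution of $L$, so that Lemma 2.3(b) applies to it. If $|L\cap K|$ is even, then $n\equiv1\pmod4$ and $G$ fixes an affine point, so that Lemma 2.3(c) is available.

*Degrees 11, 15 and 23.* Here $n\equiv2\pmod4$, so $|K|$ is odd and $n$ is not a square. An involution of $T$ therefore fixes exactly one point. Then it is an odd permutation, which is impossible.

*Alternating groups.* If $|L\cap K|$ is odd, then a double transposition gives $(n-4)^2=n$, which is false. Otherwise let $p$ be a prime divisor of the odd number $(n+1)/2$. Then $p\nmid n-1$, and a $p$-cycle fixes at least $(n+1)/2$ points. So $((n-1)/2)^2\le n$, contrary to $n\ge9$.

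*$\mathrm{PSL}_d(q)$ with $d\ge3$.* Here $n=q+\dots+q^{d-1}$, and a transvection fixes $n/q\ge3$ points.

- If $q$ is even, then $|K|$ is odd and $(n/q-1)^2=n$. But $q^2$ divides the left side and not the right side.
- If $q$ and $|L\cap K|$ are odd, then $\mathrm{diag}(-1,-1,1,\dots,1)$ fixes $f\ge3$ points, where $f\equiv2\pmod q$. So $(f-1)^2\ne n$, contrary to Lemma 2.3(b).
- If $|L\cap K|$ is even, then $n$ is odd and hence $d\ge4$. Lemma 2.3(c) applies to a transvection, but $(n/q-1)^2\ge q^{2d-4}\ge q^d>n$.

*$\mathrm{PSU}_3(q)$ with $q\equiv1\pmod4$.* Here $|K|_2$ divides $q-1$, and the Schur multiplier has odd order. So $|L\cap K|$ is odd by Lemma 2.4. An involution of $T$ fixes $q+1$ points, and $q^2\ne n$. This contradicts Lemma 2.3(b). ∎

### 5.2. Unitary groups in characteristic 2

**Hypothesis 5.3.** Hypothesis 5.1 holds with $T=\mathrm{PSU}_3(q)$, $q=2^m\ge4$ and $n=q^3$. We set $\delta:=\gcd(3,q+1)$.

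The least index of a proper subgroup of $T$ is $q^3+1$. The Schur multiplier has order $\delta$, which is coprime to $n-1$. So Lemma 2.4 gives $L\cong T$.

We recall the structure of this action. Let $X,Y\in\ell$ be distinct.

- The stabilizer $L_X$ has a normal subgroup $Q_X$ of order $q^3$ that is regular on $\ell\setminus\{X\}$.
- The centre $Z_X$ of $Q_X$ has order $q$, and its nontrivial elements are the involutions of $L_X$.
- The stabilizer $D:=L_{XY}$ is cyclic of order $(q^2-1)/\delta$.
- The subgroup $C\le D$ of order $(q+1)/\delta$ fixes exactly $q+1$ points of $\ell$, and $\langle Z_X,Z_Y\rangle\cong\mathrm{SL}_2(q)$ is transitive on them.

By Lemma 2.3(b), the involutions of $Z_X$ are elations with centre $X$.

**Lemma 5.4.** *Under Hypothesis 5.3 the group $L$ fixes an affine point.*

*Proof.* By an *axis* we mean the axis of an involution of $L$. Each point of $\ell$ lies on the same number $k\ge1$ of axes. Let $u$ be the number of affine points that lie on no axis. We first show that $u<n^2/3$.

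Suppose that $k\ge2$, and let $x(P)$ be the number of axes through the affine point $P$. Then
$$\sum_P x(P)=kn(n+1),\qquad\sum_P x(P)(x(P)-1)=k^2n(n+1).$$
By the Cauchy–Schwarz inequality, at least $kn(n+1)/(k+1)>2n^2/3$ affine points lie on an axis.

Suppose that $k=1$. The common point of the axes through $X$ and $Y$ is fixed by $\langle Z_X,Z_Y\rangle$, so it lies on at least $q+1$ axes. Hence each axis has at most $n/q=q^2$ points that lie on a second axis. It follows that
$$u\le n^2-(n+1)(n-q^2)<n^2/q<n^2/3.$$

By Zsigmondy's theorem, $2^{6m}-1$ has a primitive prime divisor $p$. It divides $n+1$, so a Sylow $p$-subgroup of $L$ fixes an affine point $P$. Every maximal subgroup of $L$ of order divisible by $p$ has the odd order $3(q^2-q+1)/\delta$ (see [3, Tables 8.5 and 8.6]).

If $L_P\ne L$, then $|L_P|$ is odd, so no point of $P^L$ lies on an axis. This gives
$$u\ge|P^L|\ge q^3(q+1)(q^2-1)/3>n^2/3,$$
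a contradiction. ∎

**Proposition 5.5.** *Under Hypothesis 5.3 the exponent $m$ is even.*

*Proof.* Assume that $m$ is odd, so that $\delta=3$. Let $O$ be an affine point fixed by $L$. For every $X\in\ell$, the involutions of $Z_X$ have axis $OX$.

The 2-group $Q_Y$ fixes one of the $n-1$ points of $OY\setminus\{O,Y\}$, say $P$. Set $\mathcal O:=P^L$ and $c:=|P^D|$. Since $L_Y=Q_YD$, each line through $O$ contains exactly $c$ points of $\mathcal O$.

The group $Q_Y$ is transitive on the $n$ lines through $P$ other than $OY$. So each of them contains $c$ further points of $\mathcal O$. Consequently, every line that misses $O$ contains 0 or $c+1$ points of $\mathcal O$.

The lines through $X$ partition the $cn$ points of $\mathcal O$ off $OX$, and hence $c+1$ divides $n$. The group $Z_X$ is semiregular on the affine points of each of these lines, and hence $q$ divides $c+1$. So $c=2^j-1$ with $j\ge m$. As $c$ divides $|D|=(2^{2m}-1)/3$, the number $j$ is a proper divisor of $2m$. Therefore $c=q-1$, and $C$ fixes all $q-1$ points of $P^D$.

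Joining these points to $X$ gives $q-1$ lines that are fixed by $C$. Each contains exactly $q$ points of $\mathcal O$. None of them is fixed by $Q_X$, because $Q_X$ would then be transitive on its $n$ affine points, as projection from $O$ shows.

The situation is self-dual: $L$ fixes the non-incident pair $(O,\ell)$, and it acts on the lines through $O$ as it does on $\ell$. The dual of the argument for $P^D$ therefore gives $q-1$ lines through $X$, different from $\ell$ and $OX$, that are fixed by both $Q_X$ and $C$. Counting $\ell$ and $OX$ as well, we see that $C$ fixes at least $2q$ lines through $X$.

On the other hand, $C$ fixes the quadrangle formed by $O$, $P$, $X$ and a fixed point of $\ell$ other than $X$ and $Y$. So its fixed points and lines form a subplane. This subplane has $q+1$ points on $\ell$, and hence only $q+1$ lines through $X$. This is a contradiction. ∎

## 6. Proof of Theorem 1.2

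Let $\Pi$ be non-Desarguesian, so that $n\ge9$ by (F4). As explained in Section 2, we may assume Hypothesis 2.2 without changing $T$. By Theorem 1.1 the socle $T$ is non-abelian, so Hypothesis 5.1 holds.

Lemma 5.2 leaves two possibilities. The first is $T=\mathrm{Sz}(q)$ with $n=q^2$, which is the first row of the table. The second is $T=\mathrm{PSU}_3(2^m)$ with $n=2^{3m}$. Here $m$ is even by Proposition 5.5, which gives the second row. ∎

In both rows $n$ is a power of 4, and finite Desarguesian planes have prime power order. This proves Corollary 1.3.
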